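\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{iw}{Multiplier theorem}
\newtheorem*{deuber}{Deuber's theorem}
\newtheorem*{removal}{Removal lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\vc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Rado's criterion over powers at the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
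Chow, Lindqvist and Prendiville showed that Rado's criterion decides the
partition regularity of one diagonal equation of degree $k$ in
$(1+o(1))k\log k$ variables. We extend this to $r$ simultaneous equations in
general position, using $2kr+O(k\min\{r,\sqrt{r\log (kr)}\})$ variables. For
every fixed degree the number of variables per equation tends to $2k$ as $r$
grows, which is the square-root barrier of the circle method. The monochromatic
solutions we find are of the expected order in number.
\end{abstract}

\maketitle

\section{Introduction}

Rado's theorem \cite{Rado} decides which systems of homogeneous linear
equations have a monochromatic solution in every finite colouring of the
positive integers. Chow, Lindqvist and Prendiville \cite[Theorem 1.3]{CLP}
proved that the criterion for one equation survives when each variable is
raised to the $k$th power, given $(1+o(1))k\log k$ variables. They asked for an
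extension to systems \cite[\S3.3]{CLP}, that is, to equations
\begin{equation}\label{system}
\vc_1x_1^k+\dots+\vc_sx_s^k=\mathbf 0
\end{equation}
whose coefficients are columns $\vc_i\in\Z^r$. We prove such an extension with
asymptotically $2k$ variables per equation.

\begin{definition}[Partition regular]
The system \eqref{system} is \emph{partition regular} if every finite colouring
of $\N$ admits a monochromatic solution. It is \emph{non-trivially} so if the
$x_i$ can always be chosen distinct.
\end{definition}

\begin{theorem}[Rado over $k$th powers with vector coefficients]\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and
$r\ge1$. Suppose that any $r$ of $\vc_1,\dots,\vc_s\in\Z^r$ are linearly
independent, and that
\begin{equation}\label{bound}
s\ge 2kr+Ck\min\bigl\{r,\sqrt{r\log(kr)}\bigr\}.
\end{equation}
Then \eqref{system} is (non-trivially) partition regular if and only if
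$\sum_{i\in I}\vc_i=\mathbf0$ for some non-empty $I\subset[s]$.
\end{theorem}

The bound \eqref{bound} is always $O(kr)$, and it is $(2+o(1))kr$ when
$r/\log k\to\infty$. The constant $2$ is the natural limit of the circle
method. One expects about $N^{s-kr}$ solutions up to $N$, and square-root
cancellation in every exponential sum still leaves an error of size $N^{s/2}$.

General position is more than the proof needs. Recall Rado's \emph{columns
condition}: the columns can be divided into a sequence of non-empty blocks so
that the sum of each block lies in the rational span of the earlier blocks. In
particular the first block sums to zero.

\begin{theorem}[Robustly spanning systems]\label{robust}
Let $k\ge2$ and $\vc_1,\dots,\vc_s\in\Z^r$. Keep each column independently with
probability $1/(2k)$, and suppose that the columns kept span $\Q^r$ with
probability at least $1-(ks)^{-20}$. Then \eqref{system} is (non-trivially)
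partition regular if and only if the columns condition holds.
\end{theorem}

Both results come from a counting theorem, of the kind sought in
\cite[\S3.1]{CLP}.

\begin{theorem}[Supersaturation]\label{count}
Assume the hypotheses of Theorem \ref{main} or Theorem \ref{robust}, and the
columns condition. For each $R\in\N$ there is $c_0>0$ such that, when $N$ is
large, every $R$-colouring of $[N]$ has at least $c_0N^{s-kr}$ monochromatic
solutions to \eqref{system} in distinct integers.
\end{theorem}

\subsection{Non-triviality}
Giving $x$ the colour of $x^k$ and applying Rado's theorem shows that the
columns condition is necessary, even if repeated variables are allowed. When
any $r$ columns are independent, a non-empty set of columns with sum zero spans
$\Q^r$, so the columns condition reduces to the criterion in Theorem
\ref{main}. It therefore suffices to prove Theorem \ref{count}.

\subsection{Previous work}
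The closest earlier result is due to Chapman \cite{Chapman}, who first extended
\cite{CLP} to systems. His non-singularity hypothesis is weaker than general
position, and in the setting of Theorem \ref{main} it asks for $s\ge k^2r+1$.
Supersaturation for one equation was proved by Prendiville \cite{Pre} for
squares, and by Chapman and Chow \cite{CC} with $(1+o(1))k^2$ variables.

Chow and Dietmann \cite{CD} recently obtained a linear bound in Waring's
problem. The constant has since been reduced to $6.873$ by Davidson \cite{Dav},
and for large $k$ to $6.1918$ by Davidson and Wooley \cite{DW}. Mean value
estimates for one equation pass to systems by H\"older's inequality, which
multiplies the number of variables by $r$. We use \cite{CD} in this way when
$r\le\log k$. The leading constant in \eqref{bound} does not depend on that
work.

For solubility alone, the square-root barrier is classical for squares, and
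Br\"udern and Wooley \cite{BW} reached it for cubes with $s\ge6r+1$. For
$k\ge4$ we know of no earlier theorem giving even one solution in distinct
positive integers to the systems of Theorem \ref{main} with $s=(2k+o(1))r$.

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, $e(\theta)=e^{2\pi i\theta}$ and
$\hat f(\alpha)=\sum_nf(n)e(\alpha\cdot n)$. Norms on $\Z^r$ use counting
measure, and $p'$ is the exponent dual to $p$. The letter $\varpi$ denotes a
prime, and $S(N;Y)$ is the set of $x\in[N]$ with no prime factor above $Y$.
The integer $N$ is large in terms of every fixed parameter, and $o(1)$ refers
to $N\to\infty$. Statements involving $\eps$ hold for each $\eps>0$. Implied
constants may depend on $k$, the columns, the number of colours and $\eps$.
Dependence on the parameter $w$ of \S\ref{secW} is always displayed.

\section{Methods}

We divide the variables into two halves, and show that the sums
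$\sum\vc_ix_i^k$ over each half are spread evenly enough to meet. The usual way
to do this is to bound a second moment. We instead bound the number of
representations of a \emph{typical} sum, which is enough for a lower bound.

The key step concerns a single variable. Let $Z$ be any random integer, and let
$x$ be an independent smooth number. If $m\mid x$ then
$Z+x^k\equiv Z\pmod{m^k}$. So if $Z$ is unevenly distributed to $k$th power
moduli, the factors of $x$ can be read from $Z+x^k$ one after another. Lemma
\ref{decode} turns this into the following principle. Adding $\vc x^k$ spreads
a distribution at least as well as spreading it completely in the direction
$\vc$ with probability $1/k$, and otherwise doing nothing. Each half therefore
needs only enough columns for a random subset of density $1/k$ to span, and in
general position about $kr$ suffice.

Removing small factors in turn is familiar from Vaughan's iterative method
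\cite{Vau89}. Lemma \ref{decode} is a weak relative of the $\ell^p$-improving
inequality for $k$th powers, for which see \cite{HKLMY} and the recent preprint
\cite{Improving}; we use neither. The comparison with random erasures is
modelled on Samorodnitsky's inequality for noisy functions \cite{Sam}.

Part 1 loses a small power of $N$. In Part 2 we remove this loss with an
Ionescu--Wainger multiplier theorem. We then apply Green's transference
principle \cite{Green}, with a $W$-trick adapted from \cite{CLP}.

\section{Open problems}

\subsection{The exact barrier}
One would like Theorem \ref{main} for all $s\ge2kr+1$, and we do not prove
this. The factor $\sqrt r$ in \eqref{bound} comes from fluctuations in the size
of a random set of columns, and appears inherent in the method. For bounded
$r$, and so for one equation, we obtain only a bound linear in $k$.

\subsection{Dense sets}
When the columns sum to zero, every set of positive density should contain a
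solution in distinct integers. Our variables are smooth, so our argument does
not show this.

\part{Sums of powers with vector coefficients}

\section{Recovering a smooth number from a shifted power}

\begin{lemma}[Decoding]\label{decode}
Fix $J\in\N$, and put $\gamma=(1-\frac1{2k})^J$ and $\eta=\gamma/(2k)$. Let $x$
be uniform on $S(N;N^\eta)$, and let $Z$ be an independent random integer.
Write $\pi$ and $\pi'$ for the laws of $Z$ and $Z+x^k$. Then, uniformly in
$\pi$ and $K\ge1$,
\begin{equation}\label{decodeeq}
\Prob\Bigl(\pi'(Z+x^k)>K^{J+1}N^{2\gamma-1}\pi(Z)^{1-1/k}\Bigr)
\ll_J N^\eps/K.
\end{equation}
\end{lemma}

\begin{proof}
Put $\pi_M(z)=\Prob(Z\equiv z \bmod M^k)$. Call $M$ \emph{crowded for $z$} if
\[
\sum_{m\le(N/M)^{1/k}}\pi_{Mm}(z)^{1/k}>K\pi_M(z)^{1/k}.
\]
Call $x$ \emph{good for $z$} if none of its divisors is crowded for $z$.

\smallskip\noindent\textbf{Claim 1.} If $\pi(z_0)>0$, then all but
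$O(N^{1+\eps}/K)$ integers $x\in[N]$ are good for $z_0+x^k$.

Let $\omega$ be a probability measure on $\Z/m^k\Z$, and let $d\mid m$. A
proportion at most $1/d$ of the residues $v$ have $(v,m)=d$. For these, $v/d$
is a unit modulo $(m/d)^k$, and a unit has $O(m^\eps)$ roots of order $k$. So
each class modulo $m^k$ arises as $v^k$ for $O(m^\eps d^{k-1})$ such $v$. By
H\"older's inequality,
\begin{equation}\label{local}
\E_{v\bmod m^k}\,\omega(v^k)^{1/k}
\ll\sum_{d\mid m}d^{-(1-1/k)}\bigl(m^{\eps-k}d^{k-1}\bigr)^{1/k}
\ll m^{2\eps-1}.
\end{equation}
Apply this to $\omega(t)=\pi_{Mm}(z_0+M^kt)/\pi_M(z_0)$. When $m^k\le N/M$, the
range $v\le N/M$ is covered by at most $2N/(Mm^k)$ complete residue systems.
Since $\pi_M(z_0+M^kv^k)=\pi_M(z_0)$, we obtain
\[
\sum_{v\le N/M}\ \sum_{m\le(N/M)^{1/k}}
\Bigl(\frac{\pi_{Mm}(z_0+M^kv^k)}{\pi_M(z_0+M^kv^k)}\Bigr)^{1/k}
\ll\frac{N^{1+\eps}}M.
\]
Hence $M$ is crowded for $z_0+x^k$ for only $O(N^{1+\eps}/(KM))$ of its
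multiples $x\le N$. Summing over $M$ proves the claim.

\smallskip\noindent\textbf{Claim 2.} For every $z$, the sum of
$\pi(z-x^k)^{1/k}$ over those $x\in S(N;N^\eta)$ which are good for $z$ is at
most $K^JN^{2\gamma}$.

Put $\gamma_j=(1-\frac1{2k})^j$ for $0\le j\le J$. List the prime factors of
$x$ in increasing order, with multiplicity, and let $M_j(x)$ be the largest
initial product not exceeding $N^{1-\gamma_j}$. Then $M_0=1$, and either
$M_j=x$ or $M_j>N^{1-\gamma_j-\eta}$. In both cases
\[
M_{j+1}/M_j\le N^{\gamma_j/(2k)+\eta}\le N^{\gamma_j/k}\le(N/M_j)^{1/k},
\qquad x/M_J\le N^{2\gamma}.
\]
Let $\Sigma_j$ be the sum of $\pi_M(z)^{1/k}$ over the distinct values
$M=M_j(x)$ arising from good $x$. None of these is crowded, so
$\Sigma_{j+1}\le K\Sigma_j$, and $\Sigma_J\le K^J$. Finally
$\pi(z-x^k)\le\pi_{M_J(x)}(z)$, and each value of $M_J$ comes from at most
$N^{2\gamma}$ values of $x$. This proves the claim.

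\smallskip
We have $|S(N;N^\eta)|\gg_\eta N$. By Claim 1 we may therefore discard the
outcomes in which $x$ is not good for $Z+x^k$. On the event in
\eqref{decodeeq} we have
$\pi(Z)<K^{-J-1}N^{1-2\gamma}\pi(Z)^{1/k}\pi'(Z+x^k)$. So the remaining
probability is at most
\[
\frac{K^{-J-1}N^{1-2\gamma}}{|S(N;N^\eta)|}\sum_z\pi'(z)
\sum_{\substack{x\in S(N;N^\eta)\\ \text{good for }z}}\pi(z-x^k)^{1/k}
\ll_J\frac1K,
\]
by Claim 2.
\end{proof}

\section{Deletion and contraction}

From now on we put
\begin{equation}\label{params}
h=ks,\qquad J=h^2,\qquad p'=2h^3,
\end{equation}
and take $\gamma$ and $\eta$ from Lemma \ref{decode}. Thus
$\gamma\le e^{-hs/2}$. For $I\subset[s]$, let $\phi(I)$ be the probability that
the columns in $I$, each kept independently with probability $1/k$, fail to
span $\Q^r$. Conditioning on the loss of one column gives
\begin{equation}\label{delete}
\phi(I\setminus\{i\})\le2\phi(I).
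\end{equation}

\begin{proposition}[A low moment]\label{moment}
Let $x_i$ $(i\in I)$ be independent and uniform on $S(N;N^\eta)$, and let
$\pi_I$ be the law of $\sum_{i\in I}\vc_ix_i^k$. Then
\[
\|\pi_I\|_p\ll N^\eps\bigl(N^{-kr+kr\phi(I)+2s\gamma}\bigr)^{1/p'}.
\]
\end{proposition}

\begin{proof}
Relabel so that $I=[t]$, and put $Z_j=\sum_{i\le j}\vc_ix_i^k$. For
$T\subset I$, let $\Lambda_T$ be the group generated by the columns in $T$, and
let $\rk T$ be its rank. Let $\xi(j,T)$ be the mass which the law of $Z_j$
gives to the random coset $Z_j+\Lambda_T$. Thus $\xi(0,T)=1$ and
$\xi(t,\emptyset)=\pi_I(Z_t)$.

Let $K\ge1$ and $H=K^{J+1}N^{2\gamma}$. For $T\subset\{j+1,\dots,t\}$ put
$T^+=T\cup\{j\}$. We claim that, outside an event of probability $O(N^\eps/K)$,
\begin{equation}\label{recursion}
\xi(j,T)\le HN^{\rk T-\rk T^+}\xi(j-1,T)^{1-1/k}\xi(j-1,T^+)^{1/k}.
\end{equation}
Suppose first that $\rk T^+>\rk T$, and condition on the class of $Z_{j-1}$
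modulo $\Lambda_{T^+}$. Modulo $\Lambda_T$ this class is a copy of $\Z$, on
which adding $\vc_jx_j^k$ is translation by $x_j^k$. Now \eqref{recursion} is
Lemma \ref{decode}, with
\[
\pi(Z)=\fr{\xi(j-1,T)}{\xi(j-1,T^+)},\qquad
\pi'(Z+x^k)=\frac{\xi(j,T)}{\xi(j-1,T^+)}.
\]
Suppose instead that $\rk T^+=\rk T$. We always have
$\xi(j,T)\le\xi(j,T^+)=\xi(j-1,T^+)$. Moreover, if $Z$ and $Y$ are independent
in an abelian group, and $Z$ and $Z+Y$ have laws $\pi$ and $\pi'$, then
\[
\Prob\bigl(\pi'(Z+Y)>K\pi(Z)\bigr)\le K^{-1}\,\E\sum_z\pi'(z+Y)=1/K.
\]
So $\xi(j,T)\le K\xi(j-1,T)$ outside an event of probability $1/K$, and
\eqref{recursion} follows again.

There are $O(1)$ pairs $(j,T)$, so we may assume \eqref{recursion} for all of
them. With $\zeta(j,T)=N^{-k\rk T}\xi(j,T)$, it reads
\[
\zeta(j,T)\le H\zeta(j-1,T)^{1-1/k}\zeta(j-1,T^+)^{1/k}.
\]
Iterating gives $\pi_I(Z_t)\le H^sN^{-k\E\rk T}$, where $T$ is now a random
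subset of $I$ of density $1/k$. Also $\E\rk T\ge r-r\phi(I)$. Writing
$\xi_0=N^{-kr+kr\phi(I)+2s\gamma}$, we have shown that
\[
\Prob\bigl(\pi_I(Z_t)>K^{(J+1)s}\xi_0\bigr)\ll N^\eps/K\qquad(K\ge1).
\]
By \eqref{params} we have $(p-1)(J+1)s\le\frac12$. Summing over dyadic $K$
gives $\|\pi_I\|_p^p=\E\,\pi_I(Z_t)^{p-1}\ll N^\eps\xi_0^{p-1}$.
\end{proof}

\part{Rado's criterion for systems}

\section{The $W$-trick}\label{secW}

Fix $\ell\in\N$, to be chosen in \S\ref{secPR}, and let $w$ be a large
constant. Put
\[
V=w!,\qquad W=kV^{k\ell+1},\qquad X=\lfloor N^k/(2W)\rfloor.
\]
Let $\mu_X$ be the uniform probability measure on $[X]$. Let $\fM(Q)$ be the
set of points of $\T$ within $Q/X$ of a fraction with denominator at most $Q$.

Call an integer $b$ \emph{admissible} if $b=V^{ki}b'$ with $1\le i\le\ell$ and
$b'\equiv1\pmod V$. Put $W'=V^{k(\ell-i)+1}$. By Hensel's lemma there is an
integer $a_0$, coprime to $V$, with $a_0^k\equiv b'\pmod{kW'}$. For
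$x=V^i(a_0+W'y)$ we have
\[
\frac{x^k-b}W=\frac{(a_0+W'y)^k-b'}{kW'}=:\Phi(y),\qquad \Phi\in\Z[y].
\]
Let $\nu_b$ be the probability measure on $[X]$ which gives $\Phi(y)$ mass
proportional to $x^{k-1}$ whenever $x>0$ and $\Phi(y)\in[X]$. These $x$ lie in
$[N]$, and each mass is $O_w(1/N)$. For $E\subset[N]$, let $\nu_b^E$ be the
part of $\nu_b$ coming from $x\in E$.

\begin{definition}[Stable set]
A set $\cA=\cA(N)\subset[N]$ is \emph{stable of density $d>0$} if:
\begin{enumerate}
\item for each fixed prime $\varpi$ and all $x\le N/\varpi$, we have
$x\in\cA$ if and only if $\varpi x\in\cA$;
\item for fixed $q\in\N$ and $t\in(0,1]$, each class modulo $q$ contains
$(dt/q+o(1))N$ elements of $\cA$ up to $tN$.
\end{enumerate}
\end{definition}

The set $S(N;N^\eta)$ is stable; for (2), see the proof of
\cite[Lemma 5.4]{Vau89}. The next three lemmas hold for each admissible $b$,
and are proved in the appendices.

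\begin{lemma}[Fourier decay]\label{decay}
If $\cA$ is stable of density $d$, then
$\|\widehat{\nu_b^{\cA}}-d\hat\mu_X\|_\infty\ll w^{-1/k}$.
\end{lemma}

\begin{lemma}[Minor arcs]\label{minor}
Let $\cA=S(N;N^\eta)$ and $\delta=N^{-\kappa}$, where
$4\eta\le\kappa\le1/(40k^2)$. Then $|\widehat{\nu_b^{\cA}}|\le\delta$ outside
$\fM(\delta^{-22k})$.
\end{lemma}

\begin{lemma}[Restriction estimate]\label{restriction}
Fix an integer $j\ge5k^2$, and let $0\le f\le\nu_b$. If
$\lambda\ge N^{-1/(3j)}$, then a $1/X$-separated set on which
$|\hat f|\ge\lambda$ has $O_j(\lambda^{-2k(1+2/j)})$ points. Consequently
\[
\int_{|\hat f|\ge N^{-1/(3j)}}|\hat f(\alpha)|^u\,d\alpha\ll_jX^{-1}
\qquad\bigl(u\ge2k(1+3/j)\bigr).
\]
\end{lemma}

\section{Flat sets of columns}

Given $I\subset[s]$ and finitely supported functions $f_i$ on $\Z$, define
\[
\rho_I[f](\mathbf z)=\sum_{\sum_{i\in I}\vc_in_i=\mathbf z}\ \prod_{i\in I}f_i(n_i)
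\qquad(\mathbf z\in\Z^r).
\]
Its Fourier transform is $\prod_{i\in I}\hat f_i(\vc_i\cdot\alpha)$.

\begin{definition}[Flat set]
The set $I$ is \emph{flat for $\cA$} if, whenever the $b_i$ are admissible and
$0\le f_i\le\nu_{b_i}^{\cA}$, we can write $\rho_I[f]=\rho'+\rho''$ with
\[
\rho',\rho''\ge0,\qquad\|\rho'\|_2^2\ll X^{-r},\qquad\|\rho''\|_1=o(1).
\]
\end{definition}

It suffices to check this for $f_i=\nu_{b_i}^{\cA}$. We use the following case
of the Ionescu--Wainger theorem for canonical fractions, which is due to Kosz,
Mirek, Peluse, Wan and Wright \cite{KMPWW}.

\begin{iw}
Fix an even integer $p_0\ge2$ and a smooth $\psi$ with
$1_{[-1,1]}\le\psi\le1_{[-2,2]}$. If $Q\ge1$ and $0<\tau\le(2Q)^{-3p_0}$, then
the multiplier
\[
\chi(\theta)=\sum_{q\le Q}\ \sum_{a\in\Z,\ (a,q)=1}
\psi\Bigl(\frac{\theta-a/q}\tau\Bigr)
\]
has norm $O_{p_0}(Q^\eps)$ on $\ell^t(\Z)$ for $p_0'\le t\le p_0$.
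\end{iw}

\begin{proposition}[Many equations]\label{flat}
If $\phi(I)\le4h^{-20}$, then $I$ is flat for $\cA=S(N;N^\eta)$.
\end{proposition}

\begin{proof}
Since $\phi(I)\ge2^{-s}$, the hypothesis forces $s\ge100$. It also shows that
$I$ contains a basis, say $\vc_1,\dots,\vc_r$. Put
\[
f_i=\nu_{b_i}^{\cA},\qquad\rho=\rho_I[f],\qquad
\delta=N^{-h^{-12}},\qquad Q=\delta^{-h}.
\]
Define $\chi$ with $\tau=Q/X$ and $p_0=2p'=4h^3$. The multiplier theorem
applies, $0\le\chi\le1$, and $\chi=1$ on $\fM(Q)$. Let $\Pi_i$ be the operator
on $\Z^r$ with multiplier $\chi(\vc_i\cdot\alpha)$. It acts separately on the
cosets of $\Z\vc_i$, so it inherits the one-dimensional bounds. We have
\begin{equation}\label{split}
\rho=\Pi_1\cdots\Pi_r\rho+\sum_{i=1}^r\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)\rho.
\end{equation}

\emph{The minor arcs.} The multiplier $(1-\chi)\hat f_i$ has norm at most
$\delta$ on $\ell^2$, by Lemma \ref{minor}, and norm $O(N^\eps)$ on
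$\ell^{p_0'}$. By interpolation it has norm $O(N^\eps\delta^{1/p'})$ on
$\ell^p$. After the substitution $x_j^k=b_j+Wn_j$, the function
$\rho_{I\setminus\{i\}}[f]$ is bounded by $O_w(\pi_{I\setminus\{i\}})$. By
\eqref{delete} we have $kr\phi(I\setminus\{i\})+2s\gamma\le h^{-13}$.
Proposition \ref{moment} now shows that the $i$th summand in \eqref{split} has
$\ell^p$ norm
\[
\ll_wN^\eps\bigl(N^{-kr+h^{-13}-h^{-12}}\bigr)^{1/p'}.
\]
The support of $\rho$ has $O(X^r)$ points. By H\"older's inequality, the sum
over $i$ therefore has $\ell^1$ norm $o(1)$ on this support.

\emph{The major arcs.} Keep each column of $I$ with the slightly smaller
probability $(1-\frac1{2s})/k$. This multiplies the probability of each outcome
by at most $(1+\frac1{2s})^s\le2$, so the columns kept span with probability at
least $1-8h^{-20}$. Condition on this event, and choose a basis among them. We
obtain a random basis $B\subset I$ with
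\[
\Prob(i\in B)\le2/u\quad(i\in I),\qquad\text{where }u=2k\bigl(1+\tfrac1{4s}\bigr).
\]
The multiplier of $\Pi_1\cdots\Pi_r$ is supported on $O(Q^{2r})$ boxes of side
$O(Q/X)$. On these, $\vc_i\cdot\alpha$ lies in a set $\Omega_i$ of measure
$O(Q^{2r+1}/X)$. Put $F_i=|\hat f_i|1_{\Omega_i}\le1$. Lemma \ref{restriction}
with $j=h^2$ gives
\[
\int_\T F_i^u\ll X^{-1}+N^{-u/(3h^2)}Q^{2r+1}X^{-1}\ll X^{-1}.
\]
For a basis $B$, the map $\alpha\mapsto(\vc_i\cdot\alpha)_{i\in B}$ preserves
the measure on $\T^r$. H\"older's inequality, weighted by the law of $B$, gives
\[
\|\Pi_1\cdots\Pi_r\rho\|_2^2
\le\int_{\T^r}\prod_{i\in I}F_i(\vc_i\cdot\alpha)^2\,d\alpha
\le\max_B\prod_{i\in B}\int_\T F_i^u\ll X^{-r}.
\]
We may now take $\rho'=\min\{\rho,|\Pi_1\cdots\Pi_r\rho|\}$.
\end{proof}

For few equations we use \cite[Theorem 1.2 and \S2]{CD}. For $k\ge k_0$, this
supplies an exponent $u_0\ll k$, with an absolute implied constant, and a set
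$\cA\subset[N]$ with $|\cA|\sim dN$ for some $d>0$, such that
\begin{equation}\label{cd}
\int_\T\Bigl|\sum_{x\in\cA}e(\alpha x^k)\Bigr|^{u_0}d\alpha\ll N^{u_0-k+4/k^2}.
\end{equation}
This set is a disjoint union of dilates $m\cdot S(N/m;(N/m)^{\eta'})$, with
$\eta'>0$ fixed. Here $N/m$ and every prime factor of $m$ exceed a fixed power
of $N$. Hence $\cA$ is stable.

\begin{proposition}[Few equations]\label{few}
There is an absolute constant $C_1$ with the following property. If $k\ge k_0$
and $I$ contains $C_1k$ disjoint bases, then $I$ is flat for the set in
\eqref{cd}.
\end{proposition}

\begin{proof}
We may take $u_0\ge4k$ to be even. Let $u=u_0+62$ and
$f_i=\nu_{b_i}^{\cA}$. By orthogonality and \eqref{cd}, we have
$\int|\hat f_i|^{u_0}\ll_wN^{-k+4/k^2}$. So the values
$|\hat f_i|<N^{-1/(15k^2)}$ contribute $o(X^{-1})$ to $\int|\hat f_i|^u$. The
remaining values contribute $O(X^{-1})$, by Lemma \ref{restriction}. H\"older's
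inequality over $u/2$ disjoint bases gives $\|\rho_I[f]\|_2^2\ll X^{-r}$.
\end{proof}

\section{Deducing partition regularity}\label{secPR}

We need two results on linear systems. The first is from \cite{Deuber}. We
state it for linear forms, which amounts to choosing rapidly separated
generators. The second is due to Shapira \cite{Shapira} and to Kr\'al', Serra
and Vena \cite{KSV}.

\begin{deuber}
Assume the columns condition, and let $R\in\N$. There exist $\ell,c\in\N$ and a
finite set $\mathcal L$ of forms
\[
L(\mathbf t)=ct_i+\lambda_{i+1}t_{i+1}+\dots+\lambda_\ell t_\ell
\qquad(1\le i\le\ell,\ \lambda_j\in\Z)
\]
such that any $R$-colouring of $\mathcal L$ has forms $L_1,\dots,L_s$ of one
colour with $\sum_i\vc_iL_i=\mathbf0$ identically.
\end{deuber}

\begin{removal}
Suppose that the columns span $\Q^r$. For each $\kappa>0$ there is $\kappa'>0$
such that the following holds for large $X$. If $G_1,\dots,G_s\subset[X]$, and
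$\sum_i\vc_in_i=\mathbf0$ has fewer than $\kappa'X^{s-r}$ solutions with
$n_i\in G_i$, then all of them can be destroyed by deleting at most $\kappa X$
elements from each $G_i$.
\end{removal}

\begin{proof}[Proof of Theorem \ref{count}]
\emph{Step 1: two flat halves.} We find a stable set $\cA$ and a partition
$[s]=I_1\cup I_2$ such that each part spans $\Q^r$, and is flat for $\cA$ after
the removal of any one element.

Assume the hypothesis of Theorem \ref{robust}. A uniformly random partition has
$\E(\phi(I_1)+\phi(I_2))\le2h^{-20}$. We fix a partition attaining this bound,
and apply \eqref{delete} and Proposition \ref{flat}.

Now assume the hypotheses of Theorem \ref{main}. If $k\ge k_0$ and
$r\le\log k$, then $s\ge Ckr$. We split the columns evenly and apply
Proposition \ref{few}. Otherwise $\log(kr)$ is at most an absolute multiple of
$r$. Then $m=s/(2k)$ exceeds $r$ by a positive absolute multiple of
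$C\sqrt{r\log(kr)}$. Any $r$ columns span, so by Chernoff's inequality the
random columns in Theorem \ref{robust} fail to span with probability at most
$\exp(-(m-r)^2/(2m))$. Treating $m\le2r$ and $m>2r$ separately shows that this
is at most $(2k^2m)^{-20}=(ks)^{-20}$ when $C$ is large. So the hypothesis of
Theorem \ref{robust} holds.

\emph{Step 2: modelling the colouring.} Let $d$ be the density of $\cA$, and
let $C_1,\dots,C_R$ be the colour classes. Take $\ell$, $c$ and $\mathcal L$
from Deuber's theorem. We shall choose a small constant $\delta$, then a large
$w$, and then $N$. Each number $b_L=L(V^k/c,\dots,V^{k\ell}/c)$ is admissible.
Put $f_{L,j}=\nu_{b_L}^{\cA\cap C_j}$.

Let $\Theta$ be a maximal $1/X$-separated set of points at which some
$|\hat f_{L,j}|$ is at least $\delta$. Lemma \ref{restriction} gives
$|\Theta|\ll_\delta1$. By the pigeonhole principle, the Bohr set
\[
B=\{n\in\Z:|n|\le\delta X,\ \|\theta n\|\le\delta\text{ for all }\theta\in\Theta\}
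\]
has $|B|\gg_\delta X$. Put $\beta=|B|^{-2}1_B*1_B$. Since
$\hat\beta=1+O(\delta)$ within $1/X$ of $\Theta$, we have
\begin{equation}\label{bohr}
\|\hat f_{L,j}(1-\hat\beta)\|_\infty\ll\delta,\qquad
\int_\T|\hat\beta|=|B|^{-1}\ll_\delta X^{-1}.
\end{equation}
Lemma \ref{decay} now gives
$\sum_jf_{L,j}*\beta=d\mu_X*\beta+O_\delta(w^{-1/k}/X)$ pointwise. For large
$w$ this sum is at most $2/X$ everywhere, and at least $d/(2X)$ on
$[3\delta X,X/2]$. Hence, for each $L$, that interval is covered by the sets
\[
G_{L,j}=\{n\in[X]:f_{L,j}*\beta(n)\ge d/(2RX)\}\qquad(1\le j\le R).
\]

\emph{Step 3: counting in the model.} Fix $\kappa>0$ small in terms of
$\mathcal L$. Choose independent uniform integers
$t_i\in(\kappa^iX/2,\kappa^iX]$ for $i\le\ell$. For small $\delta$, each
$L(\mathbf t)$ lies in $[3\delta X,X/2]$. It takes any given value with
probability $O(1/X)$.

Give $L$ a colour $j$ for which $L(\mathbf t)\in G_{L,j}$. By Deuber's theorem
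and the pigeonhole principle, there are a colour $j$ and forms $L_1,\dots,L_s$
with $\sum_i\vc_iL_i=\mathbf0$ such that
\[
\Prob\bigl(L_i(\mathbf t)\in G_{L_i,j}\text{ for all }i\bigr)\gg1.
\]
Deleting a sufficiently small multiple of $X$ elements from each $G_{L_i,j}$
cannot destroy all of these solutions. By the removal lemma,
$\sum_i\vc_in_i=\mathbf0$ has $\gg X^{s-r}$ solutions with $n_i\in G_{L_i,j}$.
The implied constant is independent of $\delta$ and $w$.

To keep the variables distinct, assign each element of $[N]$ independently at
random to one of $P_1,\dots,P_s$. Put
\[
f_i=\nu_{b_{L_i}}^{\cA\cap C_j\cap P_i},\qquad g_i=f_i*\beta.
\]
Hoeffding's inequality, applied on a net of $X^2$ frequencies, provides a
partition with $\|\hat f_i-\hat f_{L_i,j}/s\|_\infty=o(1)$ for each $i$. By
\eqref{bohr} we have $\|\hat f_i-\hat g_i\|_\infty\ll\delta$, and $g_i\gg1/X$
on $G_{L_i,j}$. Also $g_i\le2/X$. As each half contains a basis, it follows
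that
\begin{equation}\label{model}
\sum_{\mathbf z}\rho_{I_1}[g](\mathbf z)\rho_{I_2}[g](-\mathbf z)\gg X^{-r},
\qquad\|\rho_{I_1}[g]\|_\infty+\|\rho_{I_2}[g]\|_\infty\ll X^{-r}.
\end{equation}

\emph{Step 4: transference.} Let $I$ be either half, and replace $f_i$ by $g_i$
one index at a time. The $i$th step changes $\rho_I$ by the convolution of
three factors: a probability measure, the function
$\rho_{I\setminus\{i\}}[f]$, and $D_i=\rho_{\{i\}}[f-g]$. By flatness the
second factor is $\rho'+\rho''$. Since $\rho'*D_i$ is supported on $O(X^r)$
points, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\|(\rho'+\rho'')*D_i\|_1\ll X^{r/2}\delta\|\rho'\|_2+\|\rho''\|_1\ll\delta.
\]
Hence $\|\rho_I[f]-\rho_I[g]\|_1\ll\delta$. Replacing each factor in the sum in
\eqref{model} by $\min\{\rho_I[f],\rho_I[g]\}$ therefore costs
$O(\delta X^{-r})$. For small $\delta$ we conclude that
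\[
\sum_{\sum_i\vc_in_i=\mathbf0}f_1(n_1)\cdots f_s(n_s)\gg X^{-r}.
\]
Each term is $O_w(N^{-s})$, so there are $\gg_wN^{s-kr}$ non-zero terms. Each
gives distinct $x_1,\dots,x_s\in C_j$ with $x_i^k=b_{L_i}+Wn_i$. These solve
\eqref{system}, because $\sum_i\vc_ib_{L_i}=\mathbf0$. Our choices of $\delta$
and $w$ did not depend on the colouring, so the proof is complete.
\end{proof}

\part{Appendices}
\appendix

\section{Pointwise exponential sum estimates}

\begin{lemma}\label{weyl}
Let $P\subset[N]$ be a progression with fixed common difference $D$. Suppose
that $|\sum_{v\in P}e(\theta v^k)|\ge\delta N$, where
$\delta\ge N^{-1/(4k^2)}$. Then $q+N^k\|q\theta\|\ll_D\delta^{-2k}$ for some
$q\in\N$.
\end{lemma}

\begin{proof}
By orthogonality, some sum $\sum_{v\le Y}e(\theta v^k+tv/D)$ with $Y\le N$ has
modulus at least $\delta N/2$. Choose coprime $a,q$ with $q\le N^{k-1/2}$ and
$|q\theta-a|\le N^{1/2-k}$. By \cite[Theorem 1.5]{Wooley}, the sum is
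\[
\ll Y^{1+\eps}\bigl(q^{-1}+Y^{-1}+qY^{-k}\bigr)^{1/(2k(k-1))}.
\]
This forces $q\le N^{1/2}$. Then \cite[Theorems 7.1--7.3]{Vau97} bound the sum
by $O_D(Nq^\eps(q+N^k|q\theta-a|)^{-1/k}+N^{1/2})$, and the lemma follows.
\end{proof}

\subsection{The majorant}
Put $\sigma=1/(5k^2)$, and suppose that $|\hat\nu_b(\alpha)|\ge N^{-\sigma}$.
Partial summation and Lemma \ref{weyl} give $\alpha=a/q+\theta$, with $(a,q)=1$
and $q(1+X|\theta|)\le N^{1/2}$. For any $\alpha$ of this form, splitting $y$
into classes modulo $q$ gives
\[
\hat\nu_b(\alpha)=\E_{y\bmod q}\,e\bigl(a\Phi(y)/q\bigr)\int_0^1e(\theta Xt)\,dt
+O_w(N^{-1/2}),
\]
since the weight $x^{k-1}$ is proportional to $\Phi'(y)$.

A prime $\varpi\le w$ divides every coefficient of $\Phi$ of degree at least
two, but not the linear coefficient. So $\Phi$ permutes the residues modulo
each power of $\varpi$, and the complete sum vanishes if $\varpi\mid q$. If
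$(q,W)=1$, a linear substitution turns the average into a normalised Gauss sum
of degree $k$, which is $O(q^{-1/k})$ by \cite[Theorem 4.2]{Vau97}. Hence, for
all $\alpha$,
\begin{equation}\label{pointwise}
|\hat\nu_b(\alpha)|\ll N^{-\sigma}+\max_{a/q}\frac{q^{-1/k}}{1+X\|\alpha-a/q\|}.
\end{equation}
Since $\hat\mu_X(\alpha)=o(1)$ unless $X\|\alpha\|\le N^{1/3}$, the same
formula gives
\begin{equation}\label{fulldecay}
\|\hat\nu_b-\hat\mu_X\|_\infty\ll w^{-1/k}.
\end{equation}

\subsection{Smooth Weyl sums}
Write $\widehat{\nu_b^E}(\alpha)=N^{-1}\sum_{x\in E}F(x)$. Here $F(x)$ is
$e(\alpha(x^k-b)/W)$ times a monotone weight of size $O_w(1)$ on a progression
in $[N]$, and is zero elsewhere. Put
$\Gamma(m,m')=\sum_vF(mv)\overline{F(m'v)}$. Suppose that $m\ne m'$ and
$|\Gamma(m,m')|\ge\lambda N$, where $\lambda\ge N^{-\sigma}$. Partial summation
and Lemma \ref{weyl} then provide $q\in\N$ with
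\begin{equation}\label{correlation}
q+N^k\|q\alpha\|\ll_w\max\{m,m'\}^k\lambda^{-2k}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{decay}]
Put $g=1_{\cA}-d$. By \eqref{fulldecay}, it suffices to show that
$\sum_xg(x)F(x)=o(N)$ uniformly in $\alpha$. We follow K\'atai \cite{Katai}.
Fix a large $Y$, and let $L=\sum_{\varpi\le Y}1/\varpi$. The
Tur\'an--Kubilius inequality and property (1) of a stable set give
\[
\sum_xg(x)F(x)=\frac1L\sum_{v\le N}g(v)\sum_{\varpi\le Y}F(\varpi v)
+O_w(NL^{-1/2}).
\]
By Cauchy--Schwarz this is $O_w(NL^{-1/2})$, unless
$|\Gamma(\varpi,\varpi')|\ge N/Y^2$ for two distinct primes up to $Y$. In that
case \eqref{correlation} places $\alpha$ within $O_{w,Y}(N^{-k})$ of a fraction
with denominator $O_{w,Y}(1)$. The sum is then $o(N)$, by property (2) and
partial summation. Since $Y$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
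Let $M=\delta^{-4}$. Write each $x\in\cA$ exceeding $M$ as $mv$, where $m$ is
the least initial product above $M$ of its prime factors, taken in increasing
order. Then $M<m\le MN^\eta$. Once the largest prime factor of $m$ is fixed,
the conditions on $m$ and $v$ are independent, apart from $mv\le N$, which is
built into $F$. Cauchy--Schwarz in $v$ gives
\[
N|\widehat{\nu_b^{\cA}}(\alpha)|\ll_wM+N^\eta(N/M)^{1/2}
\Bigl(N\log N+M^2N^{2\eta}\max_{m\ne m'}|\Gamma(m,m')|\Bigr)^{1/2}.
\]
Suppose that the left side exceeds $\delta N$. As $N^{4\eta}\le\delta^{-1}$, we
obtain distinct $m,m'\le\delta^{-5}$ with $|\Gamma(m,m')|\ge\delta^8N$. Now
\eqref{correlation} shows that $\alpha\in\fM(\delta^{-22k})$.
\end{proof}

\section{Restriction estimates}

\begin{proof}[Proof of Lemma \ref{restriction}]
This is Bourgain's argument \cite{Bourgain}. Let $\alpha_1,\dots,\alpha_T$ be
the points in question. By Cauchy--Schwarz,
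\[
\lambda^2T^2\le\sum_{i,i'}|\hat\nu_b(\alpha_i-\alpha_{i'})|.
\]
Insert \eqref{pointwise}. We may discard the term $N^{-\sigma}$, and all
denominators above $Q=C'\lambda^{-2k}$, where $C'$ is a large constant.
H\"older's inequality then gives
\[
\lambda^{2k}T^2\ll\sum_{i,i'}\sum_{q\le Q}\frac1q\sum_{a\bmod q}
\bigl(1+X\|\alpha_i-\alpha_{i'}-a/q\|\bigr)^{-2}.
\]
Let $n$ be a random integer with law proportional to $e^{-|n|/X}$, so that
$\E\,e(n\theta)\asymp(1+X\|\theta\|)^{-2}$. Put
$S(n)=\sum_ie(n\alpha_i)$ and $D(n)=\#\{q\le Q:q\mid n\}$. The right side above
is $\ll\E\,D(n)|S(n)|^2$. Separation gives $\E|S(n)|^2\ll T$. Since $Q^j\le X$,
\[
\E\,D(n)^j\ll\sum_{q_1,\dots,q_j\le Q}\frac1{[q_1,\dots,q_j]}\ll_jQ^\eps.
\]
Using H\"older's inequality and $|S(n)|\le T$, we obtain
$\lambda^{2k}T^2\ll_jQ^\eps T^{1+1/j}$. This gives the first assertion, and the
second follows on summing over dyadic values of $\lambda$.
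\end{proof}

\end{document}
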